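\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\w}{\omega}

\begin{document}

\title{Exact prethermal exponents of magnons in Heisenberg ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the prethermal scaling exponents of a dilute, highly occupied magnon gas in the two-dimensional Heisenberg ferromagnet. We work with the Boltzmann equation for isotropic distributions and make no scaling ansatz. We prove that the magnons move to wavevectors $k\sim t^{-1/2}$, that their energy moves to $k\sim t^{1/2}$, and that the coarse-grained distribution between these fronts is $n_{\bm k}\sim t^{-1/2}k^{-3}$. Each statement is a two-sided bound that is sharp up to logarithms. The exponents are therefore $(\alpha,\beta)=(1,1/2)$ in the infrared and $(-2,-1/2)$ in the ultraviolet. The values $\alpha\approx2/3$, $\beta\approx1/3$ reported previously cannot be asymptotic in the kinetic regime. The proof rests on a new monotonicity law: Bose-stimulated exchange collisions can only decrease the mean value of $|{\bm k}|$.
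\end{abstract}

\maketitle

{\bf Introduction.} An isolated system with large occupation numbers can forget its initial state long before it thermalizes \cite{micha,brs,orioli,glidden}. Such a non-thermal fixed point is classified by the exponents in the scaling form
\be
n_{\bm k}(t)=t^\alpha f(t^\beta k),\qquad k=|{\bm k}|.
\label{eq:ss}
\ee
The exponents are usually fitted over a finite time, or obtained by inserting Eq.~(\ref{eq:ss}) into an equation of motion. Neither method shows which exponents the dynamics eventually selects.

For the two-dimensional Heisenberg ferromagnet the two methods disagree. Bhattacharyya, Rodriguez-Nieva and Demler \cite{brd} solved the magnon Boltzmann equation numerically. They found $\alpha=0.65\pm0.05$, $\beta=0.30\pm0.05$ and $f(x)\sim x^{-2.3}$, with no dual cascade, whereas their dimensional estimate for a particle cascade was $(1,1/2)$. Later work obtained $(2/3,1/3)$ from semiclassical spin simulations and a scaling hypothesis, and associated $(1,1/2)$ with an early Gaussian stage \cite{pnas}. The agreement with Ref.~\cite{brd} was taken to suggest a single fixed point for all magnetizations. Its tail was identified with the Kolmogorov-Zakharov energy spectrum $k^{-10/3}$; the corresponding particle spectrum is $k^{-8/3}$ \cite{zlf,ft,rn}.

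Here we settle the question within kinetic theory. We prove that a dual cascade does form, that its fronts have $\beta=\pm1/2$, and that the spectrum between them has exponent $3$. The result holds for isotropic initial states of any shape and for the full collision integral of Ref.~\cite{brd}, including spontaneous scattering. Up to logarithms, it covers a time window that grows as the square root of the occupation number.

We use measure-valued solutions and a symmetrized collision integral, tools developed for three-dimensional Bose gases by Lu \cite{lu} and by Escobedo and Vel\'azquez \cite{ev}. In that setting the stimulated term increases every convex moment. Luo and Liu recently extended the method to product vertices in three dimensions, obtaining a condensation threshold and a one-sided rate in the condensing regime \cite{ll}. Their comparison of collision rates fails in two dimensions, where the kernel is logarithmically singular. Our new ingredients are a monotonicity law that survives this singularity and a quantitative instability estimate for narrow rings in ${\bm k}$ space.

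{\bf Microscopic model.} The Hamiltonian is $\hat{\cal H}=-J\sum_{\langle ij\rangle}\hat{\bm S}_i\cdot\hat{\bm S}_j$ for spins $S$ on a square lattice of unit spacing. At magnon density $\rho\ll S$ and long wavelengths, the dispersion is $JSk^2$. By SU(2) symmetry the scattering amplitude is proportional to ${\bm k}_1\cdot{\bm k}_2$ \cite{dyson,brd}. Our starting point is the resulting Boltzmann equation, written as gain minus loss,
\be
\partial_tn_1=\gamma\!\int\! d^2k_2\,d^2k_3\,({\bm k}_1\!\cdot\!{\bm k}_2)^2\,\delta(k_1^2+k_2^2-k_3^2-k_4^2)\big[n_3n_4(1+n_1+n_2)-n_1n_2(1+n_3+n_4)\big],
\label{eq:boltz}
\ee
with ${\bm k}_4={\bm k}_1+{\bm k}_2-{\bm k}_3$ and $\gamma\propto J/S$. No further approximation is made.

{\bf Initial conditions.} We take $n_{\bm k}$ to be isotropic. Wavevectors are measured in units of their conserved root-mean-square value $k_*$, and we set
\be
\w=k^2,\qquad g(\w)=\epsilon\, n_{\bm k},\qquad \epsilon=k_*^2/4\pi\rho .
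\ee
Thus $1/\epsilon$ is the typical initial occupation. Time is measured in units of $\tau_*=\epsilon^2/\gamma k_*^6$. We write $\av\varphi=\int\varphi g\,d\w$, and $g(I)$ for the fraction of magnons in a set $I$. Number and energy conservation read $\av1=\av\w=1$.

The initial shape $g_0$ can be any probability measure with unit mean, finite $\av{\w^2}$ and no condensate at $\w=0$. We treat two cases together, each with its own logarithm $L$:
\begin{itemize}
\item[(A)] $\epsilon>0$ and $g_0$ is arbitrary. Then $L=\ln(1/\epsilon)$.
\item[(B)] $\epsilon\ge0$ and $g_0(\w)\ge\w^q$ near $\w=0$ for some $q>0$. Then $L=\ln t$.
\end{itemize}
Case (B) includes the Gaussian pump of Ref.~\cite{brd} and the classical wave limit $\epsilon=0$. Some condition is needed in that limit, because frequencies confined to multiples of a fixed value can stay confined \cite{ev}.

Below, $C$ and the constants hidden in $\lesssim$ and $\asymp$ are positive pure numbers. The constant $C_0$ may also depend on $g_0$, but not on $t$, $k$ or $\epsilon$. Their values may change from line to line.

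{\bf Kinetic equation.} We first integrate over angles. Let $u={\bm k}_1\cdot{\bm k}_2={\bm k}_3\cdot{\bm k}_4$. Then $d^2k_2=d\w_2\,du/\sqrt{\w_1\w_2-u^2}$, and the resonant circle of ${\bm k}_3$ carries the measure $d\w_3/(2\sqrt{\w_3\w_4-u^2})$. Let $p_-\le p_+$ be the two numbers $\sqrt{\w_1\w_2}$ and $\sqrt{\w_3\w_4}$, and let $\kappa=p_-/p_+$. The kernel multiplying $d\w_2\,d\w_3$ is
\be
K=\int_0^{p_-}\!\frac{u^2\,du}{\sqrt{(p_-^2-u^2)(p_+^2-u^2)}}=\frac{p_-^2}{p_+}\,G(\kappa),\qquad
G(\kappa)=\int_0^{\pi/2}\!\frac{\sin^2\theta\,d\theta}{\sqrt{1-\kappa^2\sin^2\theta}},
\label{eq:K}
\ee
and $\int K\,d\w_3=\pi^2\w_1\w_2/4$. A similar elliptic kernel is known for contact interactions \cite{dnpz,zhu}. The integrand shows that $G$ increases from $\pi/4$ to $\infty$, and that $\sqrt{1-\kappa^2}\,G$ decreases.

The stimulated terms involve three occupied frequencies. We order them as $a\le b\le c$ and define the gaps $h=b-a$, $l=c-b$ and $m=h+l$. Each frequency can be the outgoing one that stimulates the collision, which gives three channels:
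\be
\begin{array}{c|c|c|c}
\text{channel}&\text{collision}&p_-^2&p_+^2-p_-^2\\ \hline
a&(b,c)\to(a,c+h)&a(c+h)&hm\\
b&(a,c)\to(b,c-h)&ac&hl\\
c&(a,b)\to(c,a-l)&c(a-l)&lm
\end{array}
\ee
The last channel is closed, $K_c=0$, when $l\ge a$. With $\Delta\varphi=\varphi(\w_3)+\varphi(\w_4)-\varphi(\w_1)-\varphi(\w_2)$, Eq.~(\ref{eq:boltz}) becomes
\be
\frac{d\av\varphi}{dt}=\frac13\iiint Q[\varphi]\,g\,g\,g+\frac\epsilon2\iint g_1g_2\int K\Delta\varphi\,d\w_3,\qquad
Q[\varphi]=\sum_{x=a,b,c}K_x\Delta_x\varphi .
\label{eq:weak}
\ee
Here $Q$ is evaluated on the ordered triple. Since $\Delta\varphi$ vanishes linearly where $K$ diverges, $Q$ is continuous, and it suffices to estimate it for distinct frequencies.

A solution is a weakly continuous family of probability measures $g_t$, with $\av{\w^2}$ locally bounded in time, that obeys Eq.~(\ref{eq:weak}) whenever $\varphi''$ is bounded and compactly supported. Other test functions are reached by truncating $\varphi''$. Solutions exist throughout the time window considered below (Appendix C). Our bounds apply to all of them, so uniqueness is not needed.

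{\bf Universal exponents.} The central quantity is the mean wavevector $M(t)=\av{\sqrt\w}$. Our main result is the following.

{\it In cases} (A) {\it and} (B) {\it there is a constant $C_0$ such that, for $t\ge C_0$ and $C_0\,\epsilon t^2L^2\le1$,}
\be
M(t)\le C_0L^2\,t^{-1/2}.
\label{eq:R1}
\ee
{\it For every $k$ with $t^{-1/2}\le k\le t^{1/2}$, and with $\lambda=C_0L^4$,}
\be
\int_{k/\lambda\le\sqrt\w\le\lambda k}\sqrt\w\,g_t\,d\w\ \ge\ \frac{t^{-1/2}}{C_0L^2}.
\label{eq:R2}
\ee
{\it As $t\to\infty$ within this window, all but a vanishing fraction of the magnons and of the energy lie in the ranges}
\be
\text{magnons: }\ L^{-3}\le k\,t^{1/2}\le L^3,\qquad\quad
\text{energy: }\ L^{-3}\le k\,t^{-1/2}\le L .
\label{eq:R3}
\ee

For $\epsilon=0$ the window extends to infinite time. Because $\sqrt\w\,g\,d\w\propto k^3n_{\bm k}\,d\ln k$, Eqs.~(\ref{eq:R1}) and (\ref{eq:R2}) state that
\be
n_{\bm k}\sim \epsilon^{-1}\,t^{-1/2}\,k^{-3}
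\label{eq:spectrum}
\ee
everywhere between the fronts, up to logarithms in amplitude and resolution.

Now suppose that $\epsilon n_{\bm k}$, rescaled as in Eq.~(\ref{eq:ss}), converges weakly on $0<x<\infty$ to some $f\ne0$. The scaling region then contributes an amount of order $t^{\alpha-(2+j)\beta}$ to $\av{k^j}$. Equation (\ref{eq:R1}) requires
\be
\alpha\le3\beta-\tfrac12 .
\label{eq:ineq}
\ee
If the region holds a finite fraction of the magnons, Eq.~(\ref{eq:R3}) forces $(\alpha,\beta)=(1,1/2)$. If it holds a finite fraction of the energy, it forces $(\alpha,\beta)=(-2,-1/2)$.

These values have a simple heuristic reading. The collision rate at scale $k$ is $(k^3g)^2$, and equating it to $1/t$ gives Eq.~(\ref{eq:spectrum}). This spectrum exhausts the magnon number at $k\sim t^{-1/2}$ and the energy at $k\sim t^{1/2}$. A non-Kolmogorov spectrum behind a freely moving front is also known in three-wave turbulence \cite{ck}. The next three sections give the proof.

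{\bf Monotonicity of the mean wavevector.} Let $\Sigma_x$ be the sum of the four wavevector moduli in channel $x$. Energy conservation gives $|\Delta_x\sqrt\w|=2(p_+-p_-)/\Sigma_x$, so
\be
D\equiv-Q[\sqrt\w]=X_a-X_b+X_c,\qquad X_x\equiv K_x|\Delta_x\sqrt\w|=\frac{2p_-^2}{\Sigma_x}(1-\kappa_x)G(\kappa_x).
\ee
We show that channel $a$ always outweighs channel $b$. The table gives
\be
\frac{1-\kappa_a^2}{1-\kappa_b^2}=1+\frac{ah}{cl},
\label{eq:ratio}
\ee
so $\kappa_a\le\kappa_b$. The function $(1-\kappa)G/\sqrt{1-\kappa^2}$ is decreasing. Hence $(1-\kappa)G$ in channel $b$ is at most $(1+ah/cl)^{-1/2}$ times its value in channel $a$. To compare the prefactors, scale to $c=1$ and use $b\ge h$:
\be
(1+h)\Sigma_b-\Sigma_a=h(1+\sqrt a+\sqrt b)-\sqrt{1+h}\,\big(1-\sqrt{1-h^2}\big)\ge h(1+\sqrt h-\sqrt2h)\ge h/2 .
\ee
Since $(1+h)\Sigma_b\le8$, we obtain
\be
\frac{X_b}{X_a}\le\Big(1-\frac h{16c}\Big)\Big(1+\frac{ah}{cl}\Big)^{-1/2}\le1-\frac{h}{Cm}.
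\ee
The last step uses the first factor when $a\le c/2$ and the second otherwise. Therefore
\be
D\ \gtrsim\ \frac hm X_a+X_c\ \gtrsim\ \frac{K_ah^2}{c\sqrt b}+\frac{K_c\,lm}{c^{3/2}}\ \ge0 .
\label{eq:H}
\ee
Stimulated collisions thus lower $M$ at the rate ${\cal D}(t)=\frac13\iiint D\,ggg\ge0$, whatever the distribution.

We need three more pointwise bounds, which are derived in Appendix A. With $\varphi_s=s\w/(s+\w)$, they are
\begin{align}
|Q[\varphi]|&\lesssim abc\,\sup|\varphi''|,\label{eq:Q1}\\
|Q[\varphi]|&\lesssim D\,\sup|\w^{3/2}\varphi''|,\label{eq:Q2}\\
-Q[\varphi_s]&\lesssim\varphi_s(a)\,\varphi_s(b)\sqrt{c/s}.\label{eq:Q3}
\end{align}

From now on we fix a large final time $T\ge\av{\w^2}_0$ with $\epsilon T^2$ small, and evaluate $L$ at $T$. If $0\le\varphi''\le2$, then $\Delta\varphi\le2\w_1\w_2$. Equation (\ref{eq:Q1}) therefore gives $d\av{\w^2}/dt\lesssim1+\epsilon\av{\w^2}^2$ in integrated form, and so
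\be
\av{\w^2}_t\lesssim T\qquad(t\le T).
\label{eq:mu}
\ee
If $|\varphi''|\le\w^{-3/2}$, then $|\Delta\varphi|\lesssim\sqrt{\w_1}+\sqrt{\w_2}$. The spontaneous term in Eq.~(\ref{eq:weak}) is then at most $C\epsilon\av{\w^{3/2}}\lesssim\epsilon\sqrt T$ in magnitude. Hence
\be
\dot M\le-{\cal D}+C\epsilon\sqrt T,\qquad
\Big|\frac{d\av\varphi}{dt}\Big|\lesssim({\cal D}+\epsilon\sqrt T)\sup|\w^{3/2}\varphi''| .
\label{eq:freeze}
\ee
The second inequality says that the distribution can change appreciably only by lowering $M$.

{\bf Instability of narrow rings.} Monotonicity alone gives no decay rate, because ${\cal D}$ vanishes on a sharp ring $g=\delta(\w-\w_0)$. We now show that rings cause only a logarithmic delay. Define
\be
U(t)=\max_s\sqrt s\;g_t([s,3s/2])\le1 .
\ee
{\it There are a pure number $\delta>0$ and a constant $A\ge1$ depending on $g_0$ with the following property. Let $\epsilon T^2\le\delta$, $t_0\ge1$, $U=U(t_0)\ge T^{-1/2}$ and $t_1=t_0+AL/U^2\le T$. Then}
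\be
\int_{t_0}^{t_1}{\cal D}\,dt\ge\delta\,U .
\label{eq:step}
\ee

We measure the width of a ring centered at $z\in[0.8,1.7]$ with the test function
\be
\chi_z(\w)=\sin^2[2\pi(\w-z)]\quad\text{for }|\w-z|\le\tfrac12,\qquad\chi_z=0\quad\text{otherwise}.
\ee
For small $r$, let $I=[z-r,z+r]$ and $I_0=[z-r^2,z+r^2]$. If $x$ is one member of a triple, $y$ and $y'$ denote the other two. Appendix B proves four bounds for $\chi=\chi_z$.
\begin{itemize}
\item[(i)] If $a,b,c\in I$, then $Q[\chi]\ge\Lambda_r m^2$, where $\Lambda_r\to\infty$ as $r\to0$.
\item[(ii)] If $y,y'\in I_0$ and $x\in{\rm supp}\,\chi\setminus I$, then $Q[\chi]\ge\chi(x)/C-(C/r)[\chi(y)+\chi(y')]$.
\item[(iii)] If $b\le r$ and $c\in I_0$, then $Q[\chi]\gtrsim ah^2$.
\item[(iv)] For every triple,
\be
Q[\chi]\ge-C\sum_{x=a,b,c}\chi(x)W(y)W(y')-CY\,[\chi(b)+\chi(c)].
\ee
Here $W(\w)=\min(\w,\w^{1/4})$. The factor $Y$ equals $\min(\sqrt l,a/\sqrt l)$ if $l<h$, and zero otherwise.
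\end{itemize}
The proof of Eq.~(\ref{eq:step}) has three steps.

{\it Step 1: a seed is always present.} Let $P(t)=\av{\chi_1(\w/\sigma)}$, with $\sigma=T^{-2}$ or $\sigma=4T^{-2}$. The kernel is homogeneous of degree one and $\av{\w^{1/4}}\le1$. By (iv), the stimulated loss rate of $P$ is therefore $\lesssim\sqrt\sigma$. The spontaneous loss rate is $\lesssim\epsilon\sigma$. Both are $O(1/T)$.

In case (B) this gives $P(t)\gtrsim P(0)\ge\sigma^{q+1}/C_0$. In case (A) we use the spontaneous gain. For $\w_1,\w_2\ge1/2$ and $\w_3\asymp\sigma$, Eq.~(\ref{eq:K}) gives $K\gtrsim\sigma$. The Cauchy-Schwarz inequality gives $g([1/2,\infty))\ge1/(4\av{\w^2})\gtrsim1/T$. The gain is thus $\gtrsim\epsilon\sigma^2T^{-2}$. In both cases $P(t)\ge e^{-C_0L}$ for $1\le t\le T$.

{\it Step 2: slow decay implies a narrow ring.} Suppose that Eq.~(\ref{eq:step}) fails. The maximizer $s$ in $U(t_0)$ lies in $[U^2,U^{-2}]\subset[1/T,T]$. Divide frequencies by $s$, divide masses by $U/\sqrt s$, and multiply times by $U^2$. The stimulated term keeps its form. In the new units the interval has length $AL$, initially $g([1,3/2])=1$, and $\int{\cal D}\,dt\le\delta$.

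Since $\epsilon T^{3/2}\le\delta U$, Eq.~(\ref{eq:freeze}) shows that each $\av\varphi$ varies by at most $C\delta\sup|\w^{3/2}\varphi''|$ over the interval. Taking smooth bumps for $\varphi$, we find that at all times
\be
g([0.9,1.6])\ge1-C\delta,\qquad \sqrt{s'}\,g([s',2s'])\lesssim1\quad\text{for all }s'>0 .
\label{eq:shell}
\ee

Fix a large $R$, and write $o(1)$ for quantities that vanish as $\delta\to0$ at fixed $r$ and $R$. At some instant ${\cal D}\le\delta$. On $[0.9,1.6]^3$, Eq.~(\ref{eq:H}) gives $D\gtrsim m^2$. By Chebyshev's inequality, all but $O(\delta^{1/2})$ of the mass in $[0.9,1.6]$ then lies within $\delta^{1/4}$ of its mean $z_0$. We call this part the ring.

On $[1/2R,2R]^3$, $D/h^2$ is bounded below by a constant that depends only on $R$. Apply this to triples with one point below the ring and two in it, and to triples with one point in the ring and two above it. It follows that the mass in $[1/2R,2R]$ farther than $\delta^{1/8}$ from $z_0$ is $o(1)$. A cutoff $\varphi$ with edges of width $\delta^{1/8}$ carries this over to the whole time interval: the mass in $[1/R,R]$ farther than $2\delta^{1/8}$ from $z_0$ is always $o(1)$.

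{\it Step 3: a narrow ring broadens exponentially.} Let $V(t)=\min_{|z-z_0|\le r^2}\av{\chi_z}$. Every minimizer satisfies $z=z_0+o(1)$. It is therefore interior, and $\av{\chi_z'}=0$. Step 2 and Eq.~(\ref{eq:shell}) give
\be
g(I_0)\asymp1,\qquad\int_{\w\notin I_0}Wg\,d\w\le\eta\equiv CR^{-1/4}+o(1).
\label{eq:outside}
\ee
The function $V$ is Lipschitz. At almost every time, its derivative is given by Eq.~(\ref{eq:weak}) with $\varphi=\chi_z$ and the minimizer $z$ held fixed. Let $V_I=\int_I\chi g$. We bound the contributions to $\dot V$ in turn.

On $I$ we have $\chi'^2\gtrsim\chi$, and everywhere $\chi'^2\lesssim\chi$. Since $\av{\chi'}=0$, the Cauchy-Schwarz inequality gives $(\int_I\chi'g)^2=(\int_{\w\notin I}\chi'g)^2=o(1)V$. As $\chi'$ is Lipschitz, triples of type (i) contribute at least
\be
\frac{\Lambda_r}{C}\iint_{I\times I}[\chi'(\w)-\chi'(\w')]^2\,g\,g\ \ge\ \frac{\Lambda_r}{C}V_I-o(1)V .
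\ee
Triples of type (ii) contribute at least $(V-V_I)/C-o(1)V$. Those of type (iii) contribute at least $e^{-C_0L}$. Indeed, the two seeds of Step 1 lie below $6/T$ and have $a,h\gtrsim T^{-3}$ in the new units.

For the remaining triples we use (iv). If $\chi(x)\neq0$, then $y$ or $y'$ lies outside $I_0$, so the first term costs at most $C\eta V$. In the second term $b\asymp c\asymp1$. Summing over dyadic shells with Eq.~(\ref{eq:shell}) gives $\int Yg(a)\,da\lesssim1$, uniformly in $l$. Let $x\in\{b,c\}$ be the argument of $\chi$, and let $y$ be the other of the two.
\begin{itemize}
\item If $x\in I$, the cost is at most $CV_I$.
\item If $x\notin I$ and $y\notin I_0$, it is at most $C\eta V$.
\item If $x\notin I$ and $y\in I_0$, then $h>l\ge r/2$. Hence $a\notin I_0$ and $Y\lesssim r^{-1/2}W(a)$, and the cost is at most $Cr^{-1/2}\eta V$.
\end{itemize}
Finally, the spontaneous loss rate is $\lesssim\epsilon s/U^2\le\epsilon T^2=o(1)$. Altogether,
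\be
\dot V\ge\Big(\frac{\Lambda_r}{C}-C\Big)V_I+\frac{V-V_I}{C}-\big[Cr^{-1/2}R^{-1/4}+o(1)\big]V+e^{-C_0L}.
\ee
We choose $r$ small, then $R$ large, then $\delta$ small. This gives $\dot V\ge V/C+e^{-C_0L}$. But $0\le V\lesssim1$, so the interval cannot be longer than $C_0L$. For large $A$ this is a contradiction, which proves Eq.~(\ref{eq:step}).

{\bf Universal exponents from the decay of $M$.} We return to the original units. By Eq.~(\ref{eq:freeze}), the function $\tilde M=M+C\epsilon\sqrt T\,(T-t)$ decreases at least at the rate ${\cal D}$. It exceeds $M$ by at most $T^{-1/2}$. Frequencies outside $[1/T,T]$ contribute at most $2T^{-1/2}$ to $M$, and the rest is covered by $O(L)$ shells. Thus $\tilde M\le3T^{-1/2}+CLU$.

Suppose that $M(T)\ge BL^2/\sqrt T$ with $B$ large. At all earlier times we then have $U\gtrsim\tilde M/L$, $U\ge T^{-1/2}$, and $1\le\tau\le T/4$, where $\tau=AL/U^2$. By Eq.~(\ref{eq:step}), a step of duration $\tau$ raises $\tilde M^{-2}$ by at least
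\be
\frac{2\delta U}{\tilde M^3}=\frac{2\delta\tau}{AL}\Big(\frac U{\tilde M}\Big)^3\ge\frac{\tau}{C_0L^4}.
\ee
Consecutive steps starting at $t=1$ cover at least half of $[0,T]$. Hence $M(T)^{-2}\ge T/C_0L^4$, with $C_0$ independent of $B$. This is a contradiction for large $B$, and Eq.~(\ref{eq:R1}) follows. Applying it at earlier times, and using $M\le1$ at short times, we also get $\int_0^TM\,dt\le C_0L^2\sqrt T$.

The smallness of $M$ in turn limits how fast any scale can be emptied. Let $F=\av{\varphi_s}$. Equation (\ref{eq:Q3}) and $0\le\varphi_s\le s$ give
\be
\dot F\ge-CMF^2/\sqrt s-C\epsilon s .
\label{eq:F}
\ee
The derivative of $1/(F+C\epsilon st)$ is therefore at most $CM/\sqrt s$. Initially $F\ge\min(s,1)/C_0$. For $1/T\le s\le T$ and small $\epsilon T^2L^2$, integration yields
\be
\frac{F(T)}{\sqrt s}=\Big\langle\sqrt\w\;\frac{\sqrt{s\w}}{s+\w}\Big\rangle\ge\frac1{C_0L^2\sqrt T}.
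\ee
Set $s=k^2$. Wavevectors outside $[k/\lambda,\lambda k]$ contribute at most $M/\lambda$ to this average. For $\lambda=C_0L^4$ with a large enough constant, that is less than half of the right side. This proves Eq.~(\ref{eq:R2}).

It remains to locate the fronts. The fraction of magnons above $k$ is at most $M/k$. The fraction of energy below $k$ is at most $kM$, and the fraction above $k$ is at most $CT/k^2$ by Eq.~(\ref{eq:mu}). Finally, integrating Eq.~(\ref{eq:F}) with $F\le s$ gives
\be
g_T([0,s])\le2\Big(1-\frac{F(T)}s\Big)\le2\Big\langle\frac s{s+\w}\Big\rangle_{t=0}+C_0L^2\sqrt{sT}+C\epsilon T .
\ee
The right side tends to zero for $s=1/(TL^6)$. These four bounds prove Eq.~(\ref{eq:R3}).

{\bf Comparison with earlier exponents.} Every pair within the error bars of Ref.~\cite{brd} has $\alpha-3\beta\ge-0.45$, and the pair $(2/3,1/3)$ has $\alpha-3\beta=-1/3$. All of them violate Eq.~(\ref{eq:ineq}). Likewise, none of the slopes $2.3$, $8/3$ and $10/3$ can hold between the fronts over a range of wavevectors that grows as a power of time.

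There is no conflict with a fit over a finite range. The simulations of Ref.~\cite{brd} had $\epsilon\approx1/70$, so that $\epsilon^{-1/2}\approx8$, and a cutoff at $4k_*$. They therefore did not probe the regime $1\ll t\ll\epsilon^{-1/2}$. Our result also says nothing about the weakly magnetized states of Ref.~\cite{pnas}, where Eq.~(\ref{eq:boltz}) does not apply. It does show that a fixed point with $\beta=1/3$ cannot extend to the kinetic regime studied here.

{\bf Summary \& outlook.} We proved that the isotropic magnon Boltzmann equation selects a dual cascade, with exponents $(1,1/2)$ and $(-2,-1/2)$ and an intermediate spectrum $t^{-1/2}k^{-3}$. We did not prove convergence to a unique scaling function, and we do not expect the powers of $L$ to be optimal. Anisotropic distributions and times beyond $\epsilon^{-1/2}$ also remain open. In a material or an optical lattice, the window closes earlier if the upper front reaches the zone boundary, or if the lower front reaches the scale where SU(2) symmetry is broken. Within the window, the decay of the mean wavevector as $t^{-1/2}$, up to logarithms, offers a test that requires no data collapse.

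\bigskip
{\bf Appendix A: Collision estimates.} Since $\sqrt{1-\kappa^2}\,G\le\pi/4$, the table gives
\be
K_a\lesssim\frac{ac}{\sqrt{hm}},\qquad K_b\lesssim\frac{ac}{\sqrt{hl}},\qquad K_c\lesssim\frac{c\,(a-l)_+}{\sqrt{lm}} .
\label{eq:E0}
\ee
We also have $dG/d\kappa^2\le\frac12\int_0^{\pi/2}(1-\kappa^2\sin^2\theta)^{-3/2}d\theta=E(\kappa)/[2(1-\kappa^2)]$, where $E\le\pi/2$ is the complete elliptic integral of the second kind. So $G$ changes by no more than $\ln(1-\kappa^2)$ does. Together with Eq.~(\ref{eq:ratio}) and $(1-\kappa_c^2)/(1-\kappa_b^2)=(1+l/h)(1+l/a)$, this gives
\be
|G_a-G_b|\le\frac{ah}{cl},\qquad|G_b-G_c|\le\frac lh+\frac la=\frac{lb}{ah}.
\ee
There are three regimes.

If $h\le l$, the prefactors $p_-^2/p_+$ of channels $a$ and $b$ are $\asymp a\sqrt{c/b}$, and their ratio is $1+O(h/c)$. Thus $|K_a-K_b|\lesssim K_ah/c+ah/l$, and
\be
K_a\asymp K_b\gtrsim a,\qquad|K_a-K_b|\lesssim\min\big(K_ah/l,\ a\sqrt{h/l}\big),\qquad h/l\le2b/c .
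\label{eq:E1}
\ee

If $l<h$ and $l<a/2$, then $b\asymp c$ and $lb/ah\le3/2$. The prefactors of channels $b$ and $c$ are $\asymp\sqrt{ac}$, with ratio $1+O(l/a)$. Thus
\be
K_b\asymp K_c\gtrsim\sqrt{ac},\qquad K_b\,l/a+|K_b-K_c|\lesssim c\sqrt{l/h}\lesssim\sqrt{ac}.
\label{eq:E2}
\ee

If $a/2\le l<h$, then $h\asymp c$, and Eq.~(\ref{eq:E0}) gives
\be
K_b+K_c\lesssim a\sqrt{c/l}.
\label{eq:E3}
\ee

Each $\Delta\varphi$ is an integral of $\varphi''$ against a weight of one sign, supported between the extreme frequencies of the collision. Hence $|\Delta\varphi|\le p_+^2-p_-^2$ if $|\varphi''|\le1$, and $|\Delta\varphi|\le4|\Delta\sqrt\w|$ if $|\varphi''|\le\w^{-3/2}$. For $h\le l$ we use the identity
\be
K_a\Delta_a\varphi+K_b\Delta_b\varphi=(K_a-K_b)\Delta_a\varphi+K_b[\varphi(c+h)+\varphi(c-h)-2\varphi(c)] .
\label{eq:pair}
\ee

{\it Proof of Eq.}~(\ref{eq:Q1}). Let $|\varphi''|\le1$. For $h\le l$, Eqs.~(\ref{eq:E1}) and (\ref{eq:pair}) bound the sum of channels $a$ and $b$ by $CK_ah^2\lesssim abc$. For $l<h$, Eq.~(\ref{eq:E0}) bounds each of them by $Cach\lesssim abc$. Channel $c$ is at most $Cac\sqrt{lm}$, and $lm\le ab$ when it is open.

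{\it Proof of Eq.}~(\ref{eq:Q2}). Let $|\varphi''|\le\w^{-3/2}$. For $l<h$ we have $|Q[\varphi]|\le8X_a+4X_c$ and $h/m\ge1/2$. For $h\le l$, Eq.~(\ref{eq:pair}) gives $|Q[\varphi]|\lesssim(h/l)X_a+K_ah^2c^{-3/2}+X_c$. In both cases Eq.~(\ref{eq:H}) bounds the result by $CD$.

{\it Proof of Eq.}~(\ref{eq:Q3}). Direct calculation gives $\Delta\varphi_s=s^2(2s+\w_1+\w_2)(\w_3\w_4-\w_1\w_2)/\prod_{i=1}^4(s+\w_i)$. Therefore
\be
-Q[\varphi_s]=\frac{s^2\,(Z_aK_ahm-Z_bK_bhl+Z_cK_clm)}{(s+a)(s+b)(s+c)},\qquad Z_x=1+\frac{s+x}{s+x'},
\ee
where $x'$ is the other outgoing frequency in channel $x$. We have $Z_a\le\min(2,Z_b)$. The first two terms in the bracket thus sum to at most $2|K_ahm-K_bhl|$. This is $\lesssim abc$, by the proof of Eq.~(\ref{eq:Q1}) with $\varphi=\w^2/2$. If channel $c$ is open, then $c\le2b$ and
\be
Z_cK_clm\lesssim c\sqrt{ab}\,\frac{(s+c)(a-l)}{s+a-l}\lesssim ab\,(s+c)\,\frac{\sqrt{ac}}{s+a}.
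\ee
Both contributions are $\lesssim ab(s+c)\sqrt{c/s}$, which gives Eq.~(\ref{eq:Q3}).

\bigskip
{\bf Appendix B: Ring estimates.} Write $\chi=\psi^2$ with $\psi\ge0$. For $y=\theta x+(1-\theta)x'$ with $0\le\theta\le1$, we claim that
\be
\theta\psi(x)+(1-\theta)\psi(x')\ge[1-C(x-x')^2]\,\psi(y).
\label{eq:convex}
\ee
This is trivial if $\psi(y)=0$ or $|x-x'|>1/4$. Otherwise, the sinusoid that agrees with $\psi$ near $y$ lies below $\psi$ at $x$ and $x'$. With $v=2\pi|x-x'|$, it follows that $\psi(y)\sin v\le\psi(x)\sin(\theta v)+\psi(x')\sin[(1-\theta)v]$. Equation (\ref{eq:convex}) then follows from $v-v^3/6\le\sin v\le v$.

We use two consequences. First, in channels $a$ and $c$ the incoming frequencies $y,y'$ lie between the outgoing ones $x,x'$. Jensen's inequality and Eq.~(\ref{eq:convex}) give
\be
\Delta\chi\ge-C(x-x')^2[\chi(y)+\chi(y')].
\label{eq:P1}
\ee
Second, for any $K,K',j>0$,
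\be
K[\chi(x+j)-\chi(x)]+K'[\chi(x-j)-\chi(x)]\ge-\Big[CKj^2+\frac{(K-K')^2}{K'}\Big]\chi(x).
\label{eq:P2}
\ee
To see this, set $d_\pm=\psi(x\pm j)-\psi(x)$. The left side is at least $2K\psi(x)(d_++d_-)+2(K'-K)\psi(x)d_-+K'd_-^2$. Apply Eq.~(\ref{eq:convex}) to the first term and complete the square in the other two.

{\it Proof of} (iv). Note that $\chi(x)\ne0$ implies $x\asymp1$. For $h\le l$, write
\be
Q[\chi]=\big\{K_a[\chi(c+h)-\chi(c)]+K_b[\chi(c-h)-\chi(c)]\big\}+(K_a-K_b)[\chi(a)-\chi(b)]+K_c\Delta_c\chi .
\label{eq:split1}
\ee
The braces can be negative only if $c\asymp1$. By Eqs.~(\ref{eq:E0}), (\ref{eq:E1}) and (\ref{eq:P2}), they are then at least $-Ca(h/l)\chi(c)\ge-Cab\,\chi(c)$. In the middle term $|K_a-K_b|\lesssim a$. This is $\lesssim W(b)W(c)$ if $a\asymp1$, and $\lesssim W(a)W(c)$ if $b\asymp1$. The last term requires $l<a$, so that $a\asymp b\asymp c$ and $l\asymp m$. By Eqs.~(\ref{eq:E0}) and (\ref{eq:P1}), it is at least $-C[\chi(a)+\chi(b)]$.

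For $l<h$, where $b\asymp c$, write
\be
Q[\chi]=\big\{K_b[\chi(a+l)-\chi(a)]+K_c[\chi(a-l)-\chi(a)]\big\}+(K_b-K_c)[\chi(b)-\chi(c)]+K_a\Delta_a\chi .
\label{eq:split2}
\ee
The braces can be negative only if $a\asymp1$. If $l<a/2$, Eqs.~(\ref{eq:E2}) and (\ref{eq:P2}) bound them below by $-Cc\sqrt{l/h}\,\chi(a)\ge-C\sqrt c\,\chi(a)$. If $l\ge a/2$, Eq.~(\ref{eq:E3}) gives the same final bound. In either case $\sqrt c\lesssim W(b)W(c)$.

The other two terms can be negative only if $b\asymp c\asymp1$. Equations (\ref{eq:E2}) and (\ref{eq:E3}) then give $|K_b-K_c|\lesssim Y$ for $a\le b/2$, and $|K_b-K_c|\lesssim1\asymp W(a)$ otherwise. By Eqs.~(\ref{eq:E0}) and (\ref{eq:P1}), the last term is at least $-Ca[\chi(b)+\chi(c)]$. Every term thus has the form stated in (iv).

{\it Proof of} (ii). The pair $y,y'$ is the closest pair of the triple, and the ratio of the two gaps is $O(r)$. By the estimates just given, the braces in Eq.~(\ref{eq:split1}) or (\ref{eq:split2}) are at least $-C\sqrt r\,\chi(x)$. The middle term is at least $-C[\chi(y)+\chi(y')]$. The last term is at least $K_x[\chi(x)-\chi(y)-\chi(y')]$. All four frequencies in channel $x$ are of order one, so $K_x\gtrsim1$, while Eq.~(\ref{eq:E0}) gives $K_x\lesssim1/r$. This proves (ii) for small $r$.

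{\it Proof of} (i). All frequencies involved lie within $3r$ of $z$. On this interval $\chi=-32\pi^2z^{3/2}\sqrt\w+\varphi$ with $\varphi''=O(r)$. Equation (\ref{eq:Q2}) then gives $Q[\chi]\gtrsim D$, and Eq.~(\ref{eq:H}) gives $D\gtrsim\min(K_a,K_c)\,m^2$. Since $1-\kappa^2\lesssim r^2$ in both channels, $\min(K_a,K_c)$ diverges uniformly as $r\to0$.

{\it Proof of} (iii). Only the braces in Eq.~(\ref{eq:split1}) survive. They equal
\be
K_a[\chi(c+h)+\chi(c-h)-2\chi(c)]+(K_b-K_a)[\chi(c-h)-\chi(c)].
\ee
The first term is $\gtrsim K_ah^2$. The second is $O(rK_ah^2)$ by Eq.~(\ref{eq:E1}). Since $K_a\gtrsim a$, this proves (iii).

\bigskip
{\bf Appendix C: Existence of solutions.} We follow the cutoff and compactness method of Refs.~\cite{lu,ev}. Replace $K$ by $\min(K,N)$. Multiply each integrand in Eq.~(\ref{eq:weak}) by a continuous cutoff in its largest occupied frequency, equal to one below $N$ and zero above $2N$. The right side is now a bounded polynomial in the measure $g$, and its loss term is $g$ times a bounded rate. Picard iteration gives a global nonnegative solution that conserves number and energy.

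The proof of Eq.~(\ref{eq:Q1}) used only upper bounds on the kernels and on $|K_a-K_b|$, and the truncation increases neither. Equations (\ref{eq:Q1}) and (\ref{eq:mu}) therefore hold uniformly in $N$. The approximate solutions are tight and equicontinuous in time, so a subsequence converges weakly for all $t\le T$.

For an admissible $\varphi$, the stimulated and spontaneous integrands are continuous and converge locally uniformly as $N\to\infty$. They are bounded by multiples of $abc$ and $\w_1\w_2$, respectively, so Eq.~(\ref{eq:mu}) makes them uniformly integrable. The limit thus solves Eq.~(\ref{eq:weak}) on $[0,T]$ whenever $T\ge\av{\w^2}_0$ and $\epsilon T^2\le1/C$. For $\epsilon=0$, a diagonal subsequence gives a solution for all times.

\end{document}
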